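\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ind}{ind}

\title{Bounding both parts of a bipartite Diophantine tuple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 11D59, 11J68, 11B30}
\keywords{Diophantine tuples, multiplicative decomposition, Roth's lemma}

\begin{document}

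\begin{abstract}
Let $k\geq 3$ and $n\neq 0$ be integers, and let $A,B$ be sets of positive integers with $|A|,|B|\geq 2$ such that $AB+n$ consists of positive $k$-th powers. Yip bounded $\min\{|A|,|B|\}$ in terms of $k$ and $n$, and asked whether $|A||B|$ is bounded too. This was open even for $n=1$. We prove that $|A||B|\ll_\epsilon |n|^{1/k^2+\epsilon}$, uniformly in $k$. If both sets have at least three elements, we obtain $|A||B|\ll_\epsilon |n|^{\epsilon}$. These bounds are unconditional. They improve results of Yip and Croot--Yip, as well as the bounds that Tsang--Yip derived from the ABC conjecture.
\end{abstract}

\maketitle

\section{Introduction}
In this paper $\N$ is the set of positive integers, and $k\geq 3$ and $n\neq0$ are integers.

A set $S\subset\N$ is \emph{multiplicatively reducible} if $S=AB=\{ab:a\in A,\ b\in B\}$ for some $A,B\subset\N$ with $|A|,|B|\geq2$. Hajdu and S\'ark\"ozy \cite{HS} proved that every multiplicatively reducible subset of $\{x^k+1:x\in\N\}$ is finite. Their argument gives no bound for its size.

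To look for such a bound, Yip \cite{Y} introduced the following notion, a case of which goes back to Bugeaud and Dujella \cite{BD}. A pair $(A,B)$ of subsets of $\N$ is a \emph{bipartite Diophantine tuple with property $BD_k(n)$} if $|A|,|B|\geq2$ and $AB+n\subset\{x^k:x\in\N\}$. As in \cite{Y}, we write
$$
PM_k(n,R)=\sup\{|A||B| : (A,B)\text{ has property }BD_k(n),\ \min\{|A|,|B|\}\geq R\}
$$
and $PM_k(n)=PM_k(n,2)$. The main results of \cite{Y} on these tuples are the bounds $\min\{|A|,|B|\}\ll_k\log(2|n|)$ and
\begin{equation}\label{eq:yip}
PM_k(n,r_k)\ll_{k,\epsilon}|n|^{t_k/k+\epsilon},
\end{equation}
where $r_3=9$, $r_4=6$, $r_5=5$, $r_k=4$ for $k\geq6$, and the $t_k>1$ are explicit. They give no control of the larger set when the smaller one has fewer than $r_k$ elements. So the question that motivated \cite{Y} remained open, even for $n=1$.

\begin{question}[{\cite[Question 1.2]{Y}}]\label{q}
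Is $PM_k(n)$ finite? If so, how large can it be?
\end{question}

Two conditional answers have appeared since. Croot and Yip \cite[Theorem 2.10]{CY} gave an absolute bound for $k\geq25$ under the Lander--Parkin--Selfridge conjecture. Tsang and Yip \cite[Theorem 1.4]{TY} proved finiteness for $k\geq6$ under the ABC conjecture. We prove finiteness unconditionally for every $k\geq3$, with a bound stronger than \eqref{eq:yip}.

The obstacle, identified in \cite[Remark 4.9]{Y}, is the case where $A=\{a_1,a_2\}$ and $a_2$ is far larger than the elements of $B$. Write $a_1b_j+n=x_j^k$ and $a_2b_j+n=y_j^k$. Then $y_i/y_j$ approximates $(b_i/b_j)^{1/k}$ very well, but not well enough to contradict Liouville's inequality. However, $x_i/x_j$ is a second approximation, of much smaller height. This suggests the Thue--Siegel principle of Bombieri and Bombieri--Mueller \cite{Bo,BM}, in which one approximation is used to exclude another. To reach $k=3$, we build an auxiliary function from many of the $b_j$ at once. Its nonvanishing comes from Roth's lemma \cite{R} when the $b_j$ are widely spaced, and from a grid argument when they are close together.

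\textbf{Notation.} Constants implied by $\ll$ and $O$ depend only on the parameters shown as subscripts. The number of distinct prime factors of $c$ is $\omega(c)$. For a multi-index $\mu$ we put $|\mu|=\sum\mu_j$ and $\Delta^\mu=\prod_j\frac{1}{\mu_j!}\partial_j^{\mu_j}$.

\textbf{Structure of the paper.} Section~\ref{sec:new} contains the statements and a comparison with earlier bounds. Section~\ref{sec:prelim} collects our tools. We construct the auxiliary function in Section~\ref{sec:aux}, apply it to large and small elements in Sections~\ref{sec:large} and~\ref{sec:small}, and deduce the main bounds in Section~\ref{sec:finish}.

\section{New results}\label{sec:new}
Our main theorem answers Question~\ref{q}.

\begin{thm}\label{thm:two}
For every $\epsilon>0$, all $k\geq3$ and all $n\neq0$,
$$PM_k(n)\ll_\epsilon |n|^{\frac1{k^2}+\epsilon}.$$
\end{thm}

This removes the hypothesis $\min\{|A|,|B|\}\geq r_k$ from \eqref{eq:yip}, and it lowers the exponent from more than $1/k$ to $1/k^2$. For $|A|=2$, Tsang and Yip \cite[Theorems 1.2 and 1.4]{TY} obtained the exponent $\frac{\phi(k)}{k(k-3)}$ when $k\geq4$ and $\max A\leq\min B$, and the exponent $\frac{(k-1)\phi(k)}{k(k^2-6k+3)}$ when $k\geq 6$ and the ABC conjecture holds. Both exceed $1/k^2$. They also asked for the least size of $A$ that forces $|B|$ to be bounded in terms of $k$ and $n$ \cite[Question 1.3]{TY}. By Theorem~\ref{thm:two}, the answer is $2$ for all $k\geq3$.

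A third element removes the power of $|n|$.

\begin{thm}\label{thm:three}
For every $\epsilon>0$, all $k\geq3$ and all $n\neq0$, we have $PM_k(n,3)\ll_\epsilon|n|^\epsilon$. Moreover,
$$\log \max\{1,PM_k(n,3)\}\ll_k\frac{\log(3|n|)}{\log\log(3|n|)}.$$
\end{thm}

The best previous unconditional bound for fixed $R$ is \cite[Theorem 2.5]{CY}. It requires $R\geq r_k$ and gives a positive power of $|n|$ for each $R$. (When $R\gg_k\log\log|n|$, the polylogarithmic bound of \cite[Theorem 2.6]{CY} is stronger than ours.)

Both theorems rest on the following result, which is uniform in all parameters.

\begin{thm}\label{thm:large}
There is an absolute constant $C$ with the following property. For all $k\geq3$, $n\neq0$ and positive integers $a_1<a_2$, there are at most $C$ integers $b$ such that $a_1b>(2|n|)^C$ and both $a_1b+n$ and $a_2b+n$ are $k$-th powers.
\end{thm}

We also obtain the quantitative form of the Hajdu--S\'ark\"ozy theorem requested in \cite[Question 1.1]{Y}.

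\begin{cor}\label{cor:red}
Every multiplicatively reducible set $S\subset\{x^k+n:x\in\N\}\cap\N$ satisfies $|S|\ll_\epsilon|n|^{1/k^2+\epsilon}$. If $k\geq\log|n|$, and in particular if $n=\pm1$, then $|S|$ is bounded by an absolute constant.
\end{cor}

All constants in these statements are effectively computable, though very large.

\section{Preliminaries}\label{sec:prelim}
From now on $N=|n|$. For positive integers $a_1<a_2$, let $\cB=\cB(a_1,a_2)$ be the set of $b\in\N$ for which there are $x,y\in\N$ with
$$a_1b+n=x^k,\qquad a_2b+n=y^k.$$
We always write $\xi=a_1b$. The quantities attached to $b_j\in\cB$ are denoted by $\xi_j,x_j,y_j$.

\subsection{Thue equations}
We use weak forms of two theorems of Evertse. The first is \cite[Theorem 2.1]{E83}, also quoted in \cite[Lemma 3.1]{Y}. The second is from \cite{E84}.

\begin{lem}\label{lem:evertse}
Let $a,a',c\in\N$.
\begin{enumerate}
\item At most one pair of coprime $x,y\in\N$ satisfies $|ax^k-a'y^k|\leq c$ and $ax^k>129k^2c^9$.
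\item The number of coprime pairs $x,y\in\N$ such that $ax^k-a'y^k$ divides $c$ is at most $C_k^{1+\omega(c)}$, where $C_k$ depends only on $k$.
\end{enumerate}
\end{lem}

The following deduction is standard; compare \cite[Proposition 4.1]{Y}.

\begin{cor}\label{cor:thue}
At most one $b\in\cB$ has $\xi>(kNa_2)^{10}$. Also, $|\cB|\leq C_k^{1+\omega(N(a_2-a_1))}$.
\end{cor}
\begin{proof}
Put $c=N(a_2-a_1)$. For $b\in\cB$ we have $a_2x^k-a_1y^k=n(a_2-a_1)$. Thus $g=\gcd(x,y)$ satisfies $g^k\mid c$, and the pair $(x/g,y/g)$ determines $g$ and hence $b$. Lemma~\ref{lem:evertse}(2) gives the second claim. By Lemma~\ref{lem:evertse}(1), with at most one exception we have $x^k\leq129k^2c^{10}$, and so $\xi\leq130k^2c^{10}\leq(kNa_2)^{10}$.
\end{proof}

\subsection{Siegel's lemma and a dimension count}

\begin{lem}[{Siegel's lemma \cite[Lemma 2.9.1]{BG}}]\label{lem:siegel}
Consider $R$ homogeneous linear equations in $U\geq2R$ unknowns, with integer coefficients of absolute value at most $H$, where $H\geq1$. They have a nonzero integer solution whose entries are at most $(UH)^{2R/U}$ in absolute value.
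\end{lem}

The next lemma is a version of the large deviation count in the proof of Roth's theorem.

\begin{lem}\label{lem:count}
Let $0<\theta<1/2$. For $1\leq j\leq m$, let $V_j$ be a space of real power series in $z_j$, of finite dimension $M_j\geq1/\theta$. The elements of $V_1\otimes\cdots\otimes V_m$ that contain no monomial $z_1^{i_1}\cdots z_m^{i_m}$ with $\sum i_j/M_j<(\frac12-\theta)m$ form a subspace of codimension at most $e^{-\theta^2m/2}\prod M_j$.
\end{lem}
\begin{proof}
Choose a basis $g_{j,i}$, $0\leq i<M_j$, of $V_j$ such that $g_{j,i}$ vanishes to order at least $i$. The product $\prod_j g_{j,i_j}$ lies in the subspace unless $\sum i_j/M_j<(\frac12-\theta)m$. If the $i_j$ are independent and uniform, then $i_j/M_j\in[0,1]$ has mean at least $\frac12-\frac\theta2$. By Hoeffding's inequality \cite{H}, the exceptional event has probability at most $e^{-\theta^2m/2}$.
\end{proof}

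\subsection{Zero estimates}
Let $d_1,\dots,d_m\in\N$. The \emph{index} of a nonzero analytic function $F$ at a point $P$, with respect to $(d_j)$, is
$$\ind(F,P)=\min\Big\{\sum_j\mu_j/d_j:\Delta^\mu F(P)\neq0\Big\}.$$
For a nonzero integer polynomial $Q$, let $h(Q)$ be the logarithm of the largest absolute value of a coefficient. For a reduced fraction, let $h(u/v)=\log\max\{|u|,|v|\}$.

\begin{lem}[{Roth's lemma \cite[Lemma 6.3.7]{BG}}]\label{lem:roth}
Let $0<\sigma\leq1/2$, let $P=(p_1,\dots,p_m)\in\mathbb{Q}^m$, and let $Q\in\Z[w_1,\dots,w_m]$ be nonzero with $\deg_{w_j}Q\leq d_j$. Suppose that $d_{j+1}\leq\sigma d_j$ for $j<m$, and that
$$\min_j d_jh(p_j)\geq\sigma^{-1}(h(Q)+4md_1).$$
Then $\ind(Q,P)\leq2m\sigma^{2^{1-m}}$.
\end{lem}

For points of similar height we use a simple case of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}.

\begin{lem}\label{lem:grid}
Let $Q$ be a nonzero real polynomial with $\deg_{w_j}Q\leq\lambda d_j$, and let $X$ be a set of $L$ real numbers. Then $\ind(Q,P)\leq\lambda m/L$ for some $P\in X^m$.
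\end{lem}
\begin{proof}
For some $p_1\in X$, the exact power $(w_1-p_1)^{\mu_1}$ dividing $Q$ has $\mu_1\leq\lambda d_1/L$. Divide by this power, set $w_1=p_1$, and repeat with the other variables. This gives $P$ and $\mu$ with $\mu_j\leq\lambda d_j/L$ and $\Delta^\mu Q(P)\neq0$.
\end{proof}

\begin{lem}[Generalized Wronskians \cite{BoDu}]\label{lem:wr}
If $\phi_1,\dots,\phi_t$ are linearly independent real power series in several variables, then $\det(\Delta^{\nu_i}\phi_j)\neq0$ for some multi-indices $\nu_1,\dots,\nu_t$ with $|\nu_i|<t$.
\end{lem}

\section{Proofs of the main results}

\subsection{An auxiliary function}\label{sec:aux}
Put $\kappa=n/N\in\{\pm1\}$ and $\Omega=(\max\{0,-\kappa\},\infty)$, so that $\xi/N\in\Omega$ for every $b\in\cB$. Let $\cE$ be one of the sets
$$\cE_1=\{(0,0),(1,k-1),(2,k-2)\},\qquad\cE_2=\{0,\dots,k-1\}^2,$$
and put $r=|\cE|$. Let $V(d)$ be the real span of the functions
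$$w^{l+s/k}(w+\kappa)^{q/k}\qquad(0\leq l<d,\ (s,q)\in\cE)$$
on $\Omega$. Different pairs $(s,q)$ give different monodromy around $0$ and $-\kappa$, so these $rd$ functions are linearly independent. Their derivatives are
\begin{equation}\label{eq:der}
\Delta^\mu\big(w^{l+\frac sk}(w+\kappa)^{\frac qk}\big)=w^{\frac sk}(w+\kappa)^{\frac qk}\sum_{i+i'=\mu}\binom{l+s/k}{i}\binom{q/k}{i'}w^{l-i}(w+\kappa)^{-i'}.
\end{equation}
Recall that $\binom{l+s/k}{i}$ lies in $k^{-2i}\Z$ and has absolute value at most $2^l$. In particular, at $w=\xi/N$ the sum in \eqref{eq:der} becomes an integer after multiplication by $N^l(k^2\xi(\xi+n))^\mu$.

Given $d_1,\dots,d_m$, put $D=\sum d_j$. The space $V(d_1)\otimes\cdots\otimes V(d_m)$ has the basis
$$f_\alpha=\prod_{j=1}^m w_j^{l_j+s_j/k}(w_j+\kappa)^{q_j/k},\qquad\alpha=(l,s,q).$$
By symmetry, at least half of the indices $\alpha$ satisfy $|l|\leq D/2$. For either choice of $\cE$, the pair $(|s|,|q|)$ takes at most $(rm)^2$ values. So we may fix $t,t'\leq km$ such that the set $\cI=\{\alpha:|l|\leq D/2,\ |s|=t,\ |q|=t'\}$ satisfies
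\begin{equation}\label{eq:I}
|\cI|\geq\frac{1}{2r^2m^2}\prod_{j=1}^m(rd_j).
\end{equation}
Let $V$ be the span of the $f_\alpha$ with $\alpha\in\cI$, normed by $\|\sum c_\alpha f_\alpha\|=\sum|c_\alpha|$. Finally, put
$$\rho=(rm^3)^m.$$

In the next proposition, $\cS$ should be thought of as a space of very small functions. It is essential that $Q$ does not depend on $b_1,\dots,b_m$.

\begin{prop}\label{prop:aux}
Assume that $m\geq6$, $\min d_j\geq2\rho$, $a_2\geq16N^2$ and $H\geq k^D$. Let $\cS\subset V$ be a subspace of codimension at most $m^{-4}|\cI|$, defined by linear equations in the $c_\alpha$ with integer coefficients of absolute value at most $H$. Then there is a nonzero $Q\in\Z[w_1,\dots,w_m]$, with $\deg_{w_j}Q\leq2\rho d_j$ and $h(Q)\ll_{m,r}\log H$, that has the following property.

Let $b_1,\dots,b_m\in\cB$, not necessarily distinct, and let $P=(\xi_1/N,\dots,\xi_m/N)$. If $\ind(Q,P)\leq1/2$, then there are $G\in\cS$ and $G'\in V$ of norm at most $1$, and $\mu$ with $\sum\mu_j/d_j\leq1$, such that
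\begin{equation}\label{eq:key}
1\ll_{m,r}\Theta\cdot\Big(|\Delta^\mu G(P)|+a_2^{-m^2/2}|\Delta^\mu G'(P)|\Big),
\end{equation}
where
$$\Theta=H^{2/m}\,a_2^m\,N^{2m+D/2}\prod_{j=1}^m b_j^{m^3}\big(k^2\xi_j(\xi_j+n)\big)^{\mu_j}.$$
\end{prop}
\begin{proof}
Put $J=m^2$ and $E=m^3$. In new variables $\tau$ and $v=(v_1,\dots,v_m)$, expand
$$\prod_{j=1}^m(1+\tau v_j)^{s_j/k}=\sum_{i\geq0}g_{s,i}(v)\tau^i.$$
The polynomial $g_{s,i}$ is homogeneous of degree $i$, with coefficients in $k^{-2i}\Z\cap[-1,1]$. Hence $|g_{s,i}|\leq2^{m+i}$ on $[0,1]^m$.

(1) \emph{Construction.} We look for polynomials $c_\alpha(v)=\sum_u c_{\alpha,u}v^u\in\Z[v]$, for $\alpha=(l,s,q)\in\cI$, of degree less than $E$ in each variable, such that
\begin{equation}\label{eq:cond}
\sum_{\alpha\in\cI}c_\alpha(v)g_{s,i}(v)f_\alpha\in\cS\qquad\text{for all $v$ and all $0\leq i<J$.}
\end{equation}
There are $U=E^m|\cI|$ unknowns. Take a maximal independent subset of the equations of $\cS$, and compare coefficients of the monomials in $v$. Then \eqref{eq:cond} becomes a system of at most $J(E+J)^mm^{-4}|\cI|\leq3U/m^2$ equations, with integer coefficients of absolute value at most $k^{2J}H$. Lemma~\ref{lem:siegel} gives a nonzero solution with $|c_{\alpha,u}|\leq Uk^{12}H^{1/m}$. Since $D/m\geq24$, we have $U^2k^{12}\ll_{m,r}D^{2m}k^{12}\ll_m k^{D/m}\leq H^{1/m}$. Therefore
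\begin{equation}\label{eq:size}
\sum_{\alpha,u}|c_{\alpha,u}|\ll_{m,r}H^{2/m}.
\end{equation}

(2) \emph{The polynomial $Q$.} There are at most $r^mE^m=\rho$ functions
$$\phi_{s,q,u}=\sum_l c_{(l,s,q),u}f_{(l,s,q)},$$
and they are not all zero. Choose a maximal independent subfamily, and form a nonzero generalized Wronskian of it by Lemma~\ref{lem:wr}. Multiply the column of $\phi_{s,q,u}$ by
$$\prod_j w_j^{-s_j/k}(w_j+\kappa)^{-q_j/k}\big(k^2w_j(w_j+\kappa)\big)^\rho,$$
which is analytic and has no zero on $\Omega^m$. By \eqref{eq:der} and \eqref{eq:size}, each entry becomes an integer polynomial of degree at most $d_j+2\rho\leq2d_j$ in $w_j$. The sum of the absolute values of its coefficients is at most $H^{O_{m,r}(1)}$. Let $Q$ be the resulting determinant. It has the required degrees and height.

Let $F$ be any nonzero real combination of the $\phi_{s,q,u}$. Replacing a suitable member of our subfamily by $F$ multiplies the Wronskian by a nonzero constant. Every entry in the new column has index at least $\ind(F,P)-\rho/\min d_j$. Hence
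\begin{equation}\label{eq:ind}
\ind(F,P)\leq\ind(Q,P)+\tfrac12\qquad(P\in\Omega^m).
\end{equation}

(3) \emph{Specialization.} Let $b_1,\dots,b_m$ be as in the statement, and put $v^0=(1/b_1,\dots,1/b_m)$. Choose $\nu$ with $|\nu|$ minimal such that the integers
$$c^0_\alpha=(b_1\cdots b_m)^E\Delta^\nu c_\alpha(v^0)$$
are not all zero. By \eqref{eq:size}, the sum $Z=\sum|c_\alpha^0|$ satisfies $Z\ll_{m,r}H^{2/m}(b_1\cdots b_m)^E$. Apply $\Delta^\nu$ to \eqref{eq:cond} at $v^0$. By the minimality of $|\nu|$, we get $\sum_\alpha c^0_\alpha g_{s,i}(v^0)f_\alpha\in\cS$ for $i<J$.

Now take $\tau=n/a_2$ and $\psi_j=(1+\tau/b_j)^{1/k}>0$, and define
$$F=\sum_\alpha c_\alpha^0\psi_1^{s_1}\cdots\psi_m^{s_m}f_\alpha,\qquad F_0=\sum_{i<J}\tau^i\sum_\alpha c^0_\alpha g_{s,i}(v^0)f_\alpha\in\cS.$$
Since $2|\tau|\leq a_2^{-1/2}\leq1/2$, we have
\begin{equation}\label{eq:split}
\|F_0\|\leq2^{m+1}Z,\qquad\|F-F_0\|\leq2^{m+1}Za_2^{-m^2/2}.
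\end{equation}

(4) \emph{The lower bound.} The function $F$ is a nonzero combination of the $\phi_{s,q,u}$. By \eqref{eq:ind}, there is $\mu$ with $\sum\mu_j/d_j\leq1$ and $\Delta^\mu F(P)\neq0$. At $P$ we have
$$\psi_jw_j^{1/k}=\Big(\frac{a_1}{a_2N}\Big)^{1/k}y_j,\qquad(w_j+\kappa)^{1/k}=N^{-1/k}x_j.$$
Recall that $|s|=t$ and $|q|=t'$ throughout $\cI$. By \eqref{eq:der}, $\Delta^\mu F(P)$ is therefore $(a_1/a_2)^{t/k}N^{-(t+t')/k}$ times a nonzero rational number whose denominator divides $N^{\lfloor D/2\rfloor}\prod_j(k^2\xi_j(\xi_j+n))^{\mu_j}$. Thus
$$1\leq|\Delta^\mu F(P)|\cdot a_2^mN^{2m+D/2}\prod_j\big(k^2\xi_j(\xi_j+n)\big)^{\mu_j}.$$
Let $G$ and $G'$ be $F_0$ and $F-F_0$ divided by their respective bounds in \eqref{eq:split}. Then \eqref{eq:key} follows.
\end{proof}

\subsection{Counting large elements}\label{sec:large}
We start with the range that earlier methods could not reach.

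\begin{prop}\label{prop:mid}
There are absolute constants $K\geq100$ and $0<\eta<1$ such that only $O(1)$ elements $b\in\cB$ satisfy $(kN)^K\leq\xi\leq a_2^\eta$.
\end{prop}
\begin{proof}
Take $\cE=\cE_1$, so that $r=3$. Let $m$ be a large absolute constant, put $L=4\rho m$, and fix $\sigma\in(0,1/2]$ with $2m\sigma^{2^{1-m}}\leq1/(4\rho)$. We then take $K$ large and $\eta$ small in terms of $m$. We may assume that the range is nonempty. Then $a_2\geq16N^2$, and $W:=20\log a_2\geq K$.

Suppose that the number of elements in the range is sufficiently large in terms of $m$. Then one of the following configurations occurs among them.
\begin{enumerate}
\item[(a)] There are $L$ elements with $Y\leq\xi\leq Y^{1.05}$, where $Y$ is the least of their values of $\xi$.
\item[(b)] There are $m$ elements with $\log\xi_{j+1}\geq(2/\sigma)\log\xi_j$ for $j<m$.
\end{enumerate}
Indeed, if (a) fails, each interval $[Y,Y^{2/\sigma}]$ contains $O_m(1)$ of the values $\xi$, and a greedy choice gives (b).

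Put $d_j=\lceil W/\log Y\rceil$ in case (a), and $d_j=\lceil W/\log\xi_j\rceil$ in case (b). In case (a), the elements $b_1,\dots,b_m$ will be chosen later from the $L$ given ones. For any such choice, and also in case (b),
\begin{equation}\label{eq:d}
W\leq d_j\log\xi_j\leq1.1W,\qquad d_j\geq20/\eta\geq2\rho,\qquad D\log(kN)\leq1.1mW/K.
\end{equation}

Each basis function of $V(d)$ is $w^l$ or $w^{l+1}(1+\kappa/w)^{q/k}$. So every $G\in V$ has an expansion
\begin{equation}\label{eq:exp}
G=\prod_jw_j^{d_j}\sum_{i\in\Z_{\geq0}^m}\gamma_i\prod_jw_j^{-i_j},\qquad|\gamma_i|\leq\|G\|,
\end{equation}
which converges when all $|w_j|>1$. Define $\cS$ by the equations $\gamma_i=0$ for $\sum i_j/d_j<1.4m$. Apply Lemma~\ref{lem:count} with $M_j=3d_j$ and $\theta=1/30$. Together with \eqref{eq:I}, it shows that $\cS$ has codimension at most $m^{-4}|\cI|$ when $m$ is large. The linear form $k^{2|i|}\gamma_i$ has integer coefficients of absolute value at most $k^{2|i|}$, so we may take $H=k^{3mD}$. Let $Q$ be given by Proposition~\ref{prop:aux}.

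We next arrange that $\ind(Q,P)\leq1/2$. In case (a), Lemma~\ref{lem:grid} lets us choose $b_1,\dots,b_m$ with $\ind(Q,P)\leq2\rho m/L=1/2$. In case (b), we apply Lemma~\ref{lem:roth} with the degrees $2\rho d_j$. By \eqref{eq:d} and the inequality $h(\xi_j/N)\geq\frac12\log\xi_j$,
$$d_{j+1}\leq\sigma d_j,\qquad 2\rho d_jh(\xi_j/N)\geq\rho W,\qquad h(Q)+8m\rho d_1\ll_m W/K.$$
So the lemma applies for large $K$. The index with respect to $(2\rho d_j)$ is at most $1/(4\rho)$, and hence the index with respect to $(d_j)$ is at most $1/2$.

Thus \eqref{eq:key} holds in both cases. On the complex polydisc of radius $1$ about $P$ we have $2\xi_j^{0.99}\leq|w_j|\leq\xi_j^{1.01}$. There, \eqref{eq:d} and \eqref{eq:exp} give
$$|G'|\leq2^me^{1.12mW},\qquad|G|\leq2^me^{1.12mW-0.99\cdot1.4mW}\leq2^me^{-mW/4}.$$
By Cauchy's inequality, the same bounds hold for $\Delta^\mu G'(P)$ and $\Delta^\mu G(P)$. Since $a_2^{-m^2/2}=e^{-m^2W/40}$, the bracket in \eqref{eq:key} is $O_m(e^{-mW/4})$ once $m\geq60$.

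As for $\Theta$, we have $a_2^m=e^{mW/20}$, and our choices of $K$ and $\eta$ give
$$H^{2/m}N^{2m+D/2}\leq(kN)^{6D}\leq e^W,\qquad\prod_jb_j^{m^3}\leq a_2^{\eta m^4}\leq e^W.$$
The remaining factor is at most $\prod_j\xi_j^{3\mu_j}\leq e^{3.3W}$. So \eqref{eq:key} implies $1\ll_m e^{6W-mW/5}\leq e^{-K}$, which is false for large $K$.
\end{proof}

Above $a_2^\eta$, a determinant argument in the style of Bombieri and Pila \cite{BP} is enough.

\begin{prop}\label{prop:window}
Let $0<\eta<1$ and $Y\geq\max\{(kN)^{100},a_2^\eta\}$. Then only $O(1/\eta)$ elements $b\in\cB$ satisfy $Y\leq\xi\leq Y^{1.1}$.
\end{prop}
\begin{proof}
Put $d=\lceil20/\eta\rceil$ and $M=3d$, and suppose that there are $M$ such elements. Let $\lambda=a_1/a_2$. The numbers $z_j=n/\xi_j$ and $u_j=x_j/y_j\in(0,1)$ satisfy
$$u^k=\frac{\lambda(1+z)}{1+\lambda z},\qquad z=\frac{u^k-\lambda}{\lambda(1-u^k)}.$$
In particular, the $u_j$ are distinct. Let $\mathcal D=\det(z_j^lu_j^s)$, with rows $1\leq j\leq M$ and columns indexed by $0\leq l<d$ and $0\leq s\leq2$.

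A nontrivial combination of the $z^lu^s$, multiplied by $(1-u^k)^{d-1}$, is a polynomial in $u$ with at most $M$ terms. It is nonzero because $k\geq3$ and $\lambda\neq1$. By Descartes' rule of signs it has fewer than $M$ positive roots. Hence $\mathcal D\neq0$. Since $y_j^2\leq2a_2\xi_j$, we get
$$|\mathcal D|\geq\prod_j\xi_j^{1-d}y_j^{-2}\geq(2a_2Y^{1.1d})^{-M}.$$

On the other hand, each $z^lu^s$ is an analytic function of $z$, bounded by $3$ on $|z|\leq1/2$. Replace every $z_j$ by $\zeta z_j$. The determinant becomes an analytic function of $\zeta$, bounded by $(3M)^M$ on $|\zeta|\leq Y^{0.9}$. Expanding in Taylor series shows that it vanishes to order at least $M(M-1)/2$ at $\zeta=0$. By Schwarz's lemma, $|\mathcal D|\leq(3M)^MY^{-0.45M(M-1)}$.

The two bounds give $Y^{d/4-0.45}\leq18d\,a_2\leq18d\,Y^{d/20}$. This is false, since $d\geq20$ and $Y\geq3^{100}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
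Take $K$ and $\eta$ from Proposition~\ref{prop:mid}, and put $Y_0=\max\{(kN)^K,a_2^\eta\}$. Since $(kNa_2)^{10}\leq Y_0^{10+10/\eta}$, the range $Y_0\leq\xi\leq(kNa_2)^{10}$ is covered by $O(1)$ intervals $[Y,Y^{1.1}]$ with $Y\geq Y_0$. By Propositions~\ref{prop:mid} and~\ref{prop:window} and Corollary~\ref{cor:thue}, only $O(1)$ elements of $\cB$ have $\xi\geq(kN)^K$.

It remains to remove $k$ from this threshold. Suppose that $\xi>(2N)^C$, with $C$ large in terms of $K$. Then $x\geq2$, so $k\leq\log_2(2\xi)$. Hence $k^K$ and $N^K$ are both at most $\xi^{1/2}$, and $\xi\geq(kN)^K$.
\end{proof}

\subsection{Counting small elements}\label{sec:small}
Let $C$ be the constant in Theorem~\ref{thm:large}. If $a_2$ is at most a fixed power of $N$, then Corollary~\ref{cor:thue} already bounds $|\cB|$ well. For larger $a_2$ we use the auxiliary function again.

\begin{prop}\label{prop:small}
Let $0<\epsilon\leq1/12$. There is $K_1=K_1(k,\epsilon)$ such that, if $N\geq K_1$ and $a_2\geq N^{K_1}$, then
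$$\#\{b\in\cB:\xi\leq(2N)^C\}\ll_{k,\epsilon}N^{1/k^2+\epsilon}\log N.$$
\end{prop}
\begin{proof}
Take $\cE=\cE_2$, so that $r=k^2$. Choose $m$ large in terms of $k$ and $\epsilon$, and then $K_1$ large in terms of $k,\epsilon,m$. Put
$$\delta=N^{-1/k^2-\epsilon},\qquad\theta=\frac{\epsilon}{1+k^2\epsilon},\qquad L=4\rho m,\qquad\beta(w)=\min\{w,w+\kappa\}.$$
For the elements being counted, $\beta(\xi/N)$ lies in $[1/N,(2N)^C]$. This range is covered by $O(\delta^{-1}\log N)$ intervals $[u,(1+\delta/2)u]$. It suffices to show that none of them accounts for $L$ elements.

Suppose that one does. Let $w_*$ be the least of the $L$ values $\xi/N$, and put $R=\beta(w_*)/2$. All $L$ values are within $\delta R$ of $w_*$. Set
$$d_1=\dots=d_m=d=\Big\lceil\frac{\log a_2}{\epsilon\log N}\Big\rceil,\qquad T=\Big(\frac12-\theta\Big)k^2md.$$
Then $N^{\epsilon d/2}\leq a_2\leq N^{\epsilon d}$ and $d\geq\max\{2\rho,1/\theta\}$.

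Every $G\in V$ has an expansion
\begin{equation}\label{eq:exp2}
G=\prod_jw_j^{d+1}\sum_{i\in\Z_{\geq0}^m}\gamma_i\prod_jw_j^{-i_j/k},\qquad|\gamma_i|\leq\|G\|,
\end{equation}
valid when all $\operatorname{Re}w_j>1$. Let $P_*=(w_*,\dots,w_*)$, and define $\cS$ by
$$\gamma_i=0\quad\text{and}\quad\Delta^iG(P_*)=0\qquad\text{for all }|i|<T.$$
Two applications of Lemma~\ref{lem:count} bound the codimension of $\cS$ by $2e^{-\theta^2m/2}(k^2d)^m$. By \eqref{eq:I}, this is at most $m^{-4}|\cI|$ for large $m$.

The equations $\gamma_i=0$ have rational coefficients. By \eqref{eq:der}, so do the equations $\Delta^iG(P_*)=0$, once we remove the common factor $w_*^{t/k}(w_*+\kappa)^{t'/k}$. After clearing denominators we may take $H=N^{O_k(md)}$. Apply Proposition~\ref{prop:aux}. By Lemma~\ref{lem:grid}, we can choose $b_1,\dots,b_m$ among our $L$ elements so that $\ind(Q,P)\leq1/2$. Thus \eqref{eq:key} holds.

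The functions in $V$ extend analytically to the polydisc of radius $R$ about $P_*$. We claim that the function $G$ in \eqref{eq:key} satisfies $|G|\leq e^{O_k(md)}$ there. If $w_*\leq2^{k+1}$, this holds for every $f_\alpha$, and so for $G$. Otherwise put $\zeta=2(w_*/2)^{-1/k}\leq1$. On the polydisc we have $|w_j|\leq2w_*$ and $|w_j|^{-1/k}\leq\zeta/2$. So \eqref{eq:exp2} gives
$$|G|\leq(2w_*)^{m(d+1)}2^m\zeta^T\leq e^{O_k(md)}w_*^{m(d+1)-T/k}.$$
The claim follows, because $T/k\geq\frac54md\geq m(d+1)$.

Since $G$ vanishes to order at least $T$ at $P_*$, Schwarz's lemma gives $|G|\leq e^{O_k(md)}(2\delta)^T$ on the polydisc of radius $2\delta R$ about $P_*$. This polydisc contains the one of radius $\delta R\geq N^{-2}$ about $P$. Moreover $|\mu|\leq d$, and
$$\delta^T=N^{-(1/2+k^2\epsilon/2-\epsilon)md}\leq N^{-(1/2+7\epsilon/2)md}.$$
For large $N$, Cauchy's inequality therefore yields
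$$|\Delta^\mu G(P)|\leq N^{2d-(1/2+3\epsilon)md}.$$
We also have $|\Delta^\mu G'(P)|\leq N^{O_k(md)}$ by \eqref{eq:der}, and $a_2^{-m^2/2}\leq N^{-\epsilon m^2d/4}$. So for large $m$ the second term in \eqref{eq:key} satisfies the same bound as the first.

Finally, since $m^4\leq d$ and $b_j\leq\xi_j\leq(2N)^C$, we have $\Theta\leq N^{(1/2+\epsilon)md+O_k(d)}$. Thus \eqref{eq:key} implies
$$1\ll_{m,k}N^{-2\epsilon md+O_k(d)}.$$
For large $m$ the right-hand side is at most $1/N$. This is a contradiction when $K_1$ is large.
\end{proof}

\subsection{Completing the proofs}\label{sec:finish}
An element of $\cB$ is determined by $x$. So Theorem~\ref{thm:large} gives, with absolute constants,
\begin{equation}\label{eq:crude}
|\cB|\leq C+\big((2N)^C+N\big)^{1/k}\ll N^{C/k}.
\end{equation}
If $(A,B)$ has property $BD_k(n)$, then $B\subset\cB(a_1,a_2)$ for any $a_1<a_2$ in $A$, and symmetrically for $A$. Hence
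\begin{equation}\label{eq:crude2}
PM_k(n)\ll N^{2C/k}.
\end{equation}
This proves the bounds involving $\epsilon$ in Theorems~\ref{thm:two} and~\ref{thm:three} whenever $k\geq2C/\epsilon$. For each $\epsilon$ only finitely many $k$ remain, so the implied constants below may depend on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $(A,B)$ have property $BD_k(n)$, with $3\leq|A|\leq|B|$. We may assume that $|B|\geq C+2$. By Theorem~\ref{thm:large}, the two smallest elements $b_1<b_2$ of $B$ are at most $(2N)^C$. Apply Corollary~\ref{cor:thue} to $A\subset\cB(b_1,b_2)$. It shows that at most one element of $A$ exceeds $(kNb_2)^{10}$. Since $|A|\geq3$, the two smallest elements of $A$ satisfy $a_1<a_2\leq(kN(2N)^C)^{10}$.

Now apply Corollary~\ref{cor:thue} to $B\subset\cB(a_1,a_2)$. The standard bound for $\omega$ gives
$$\log(|A||B|)\leq2\log|B|\ll_k1+\omega\big(N(a_2-a_1)\big)\ll_k\frac{\log(3N)}{\log\log(3N)}.$$
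In particular, $|A||B|\ll_{k,\epsilon}N^\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $\epsilon\leq1/12$. By Theorem~\ref{thm:three}, we may also assume that $A=\{a_1,a_2\}$, so that $|A||B|\leq2|\cB|$. Let $K_1=K_1(k,\epsilon/2)$. If $N<K_1$, use \eqref{eq:crude}. If $a_2<N^{K_1}$, then Corollary~\ref{cor:thue} gives $|\cB|\ll_{k,\epsilon}N^\epsilon$. In the remaining case, Theorem~\ref{thm:large} and Proposition~\ref{prop:small} give $|\cB|\ll_{k,\epsilon}N^{1/k^2+\epsilon}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:red}]
If $S=AB$ with $|A|,|B|\geq2$, then $(A,B)$ has property $BD_k(-n)$, so $|S|\leq PM_k(-n)$. Now apply Theorem~\ref{thm:two} and \eqref{eq:crude2}.
\end{proof}

\begin{rem}
For $k=3$, some dependence on $n$ is necessary in Theorem~\ref{thm:two}. This follows from Mahler's classical scaling argument. There is an integer $n_0\neq0$ such that the cubic $2x^3-y^3=n_0$ has infinitely many rational points (see \cite{S}). They are dense in its real locus, which is connected, so infinitely many of them satisfy $y>x>0$. Clearing denominators, we find $n$ for which $2x^3-y^3=n$ has as many integer solutions with $y>x>0$ as we wish. Each solution gives $b=y^3-x^3$ with $b+n=x^3$ and $2b+n=y^3$. Thus $\sup_nPM_3(n)=\infty$.
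\end{rem}

\begin{rem}
We expect that $PM_k(n)\ll_\epsilon|n|^\epsilon$, but we have not proved it. Our argument gives this bound except when $|A|=2$ and $\log a_2/\log|n|$ is unbounded. The exponent $1/k^2$ enters only there, through the length of the intervals in Proposition~\ref{prop:small}. We also stress that our results concern the larger of the two sets. They do not lower the logarithmic bound of \cite{Y} for the smaller one.
\end{rem}

\end{document}
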